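# A half-page proof of the greedy social golfer bound and of the Hajnal–Szemerédi theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmand, Schröder and Vargas Koch showed that greedily scheduling $n$ golfers in groups of $k$ always yields at least $\lfloor n/(k(k-1))\rfloor$ rounds. Their proof quotes the Hajnal–Szemerédi theorem, which contains all of the difficulty. We prove their bound from first principles in about half a page, and the argument gives the Hajnal–Szemerédi theorem in full. We also include a self-contained proof that the bound is tight.

## 1. Introduction

Let $k\ge 2$ and let $n=km$. A *round* is a partition of $n$ players into $m$ groups of size $k$. A *tournament* is a sequence of rounds in which no two players share a group more than once. The greedy algorithm appends arbitrary rounds until the tournament cannot be extended. The main theorem of Schmand, Schröder and Vargas Koch [8] is part (a) below, stated there with a floor in place of the ceiling. Part (b) is their companion result.

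**Theorem 1.** *Let $k\ge2$.*

*(a) If $k\mid n$, every tournament on $n$ players with fewer than $n/(k(k-1))$ rounds can be extended. Hence the greedy algorithm produces at least $\lceil n/(k(k-1))\rceil$ rounds.*

*(b) For infinitely many $n$, some tournament with exactly $n/(k(k-1))$ rounds cannot be extended.*

Join two players if they have already met. After $r$ rounds this graph is regular of degree $r(k-1)$, and a further round is a partition into independent $k$-sets. If $r<n/(k(k-1))$, the degree is less than $m$. So part (a) is an immediate consequence of the following statement, which we prove in Section 2.

**Theorem 2 (Hajnal–Szemerédi).** *Let $k\ge1$ and $m\ge0$. If a graph has $km$ vertices and all its degrees are less than $m$, then its vertex set can be partitioned into $m$ independent sets of size $k$.*

### Previous proofs

The case $k=2$ of Theorem 1 is due to Cousins and Wallis [1]. For general $k$, the proof in [8] quotes Theorem 2 for (a). For (b) it quotes the asymptotic existence theorem for resolvable designs of Ray-Chaudhuri and Wilson [7].

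The original proof of Theorem 2 [4] is long and technical. Kierstead and Kostochka [5] found a much shorter one, and with Mydlarz and Szemerédi [6] they gave a fast algorithm. These proofs repair a nearly equitable colouring, using a digraph of colour classes, terminal classes, and counts of "solo" edges.

The simplest earlier proof I know of is the recent one by DeBiasio [2]. It begins with a bipartition that maximizes a potential function across the cut, a method he traces to Catlin and Lovász.

### What is new

The contribution is the proof in Section 2. The idea of starting from an extremal split comes from [2]. Instead of optimizing a cut, however, we optimize one vertex set $B$ together with an integer $b$.

For fixed $b$, our potential is, up to a constant, the function $b|B|-e(B)$ that Favaron [3] used to study domination. We add a penalty in $b$ and let $b$ vary. Optimality in $B$ then gives the degree bounds needed for induction, and optimality in $b$ gives the size bounds. The surplus vertices are removed as a single independent $k$-set.

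The maximum is taken over all subsets, so nothing has to be done to keep the split nontrivial. The proof has no recolouring, no auxiliary digraph and no case analysis on sizes or residues, and it quotes no other result.

I have seen only the abstract and part of the introduction of [2]. My comparison with it is therefore limited to its stated method, and Step 2 below may have a counterpart there.

Section 3 proves part (b), so that neither half of Theorem 1 depends on a quoted theorem. Its ingredients are known and are credited there. The Oberwolfach results of [8] are not treated here.

## 2. Proof of Theorem 2, and hence of Theorem 1(a)

Let $V$ be the vertex set. Write $e(S)$ for the number of edges inside $S$, and $d_S(v)$ for the number of neighbours of $v$ in $S$. A vertex *dominates* itself and its neighbours.

We use induction on $m$. The case $m=0$ is trivial, so let $m\ge1$.

**Step 1: split the graph.** Choose $b\in\{0,\dots,m-1\}$ and $B\subseteq V$ to maximize

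$$\Phi(b,B)=b|B|-e(B)-k(1+2+\dots+b),$$

and subject to this take $|B|$ minimum. Deleting or adding one vertex shows that $d_B(v)<b$ for $v\in B$ and $d_B(v)\ge b$ for $v\notin B$.

Let $I$ be a maximal independent subset of $\{v:d_B(v)=b\}$. Put $A=V\setminus(B\cup I)$ and $a=m-1-b$. By the maximality of $I$, every vertex of $A$ has at least $b+1$ neighbours in $B\cup I$. All degrees are at most $a+b$, so

$$\begin{aligned}&\text{each vertex of }A\cup I\text{ dominates at most }a\text{ vertices of }A,\\&\text{each vertex of }B\cup I\text{ dominates at most }b\text{ vertices of }B.\end{aligned}\tag{1}$$

We have $\Phi(b,B\cup I)=\Phi(b,B)$. Comparing this maximum with $\Phi(b-1,B)$ and with $\Phi(b+1,B\cup I)$ gives $|B|\ge kb$ and $|B\cup I|\le k(b+1)$. (The first inequality is trivial if $b=0$, and the second if $b=m-1$.) Hence

$$|A|=ka+\alpha,\qquad |B|=kb+\beta,\qquad \alpha,\beta\ge0,\qquad \alpha+\beta+|I|=k.\tag{2}$$

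**Step 2: make the surplus independent.** There are sets $P\subseteq A$ and $Q\subseteq B$, of sizes $\alpha$ and $\beta$, such that $I\cup P$ and $I\cup Q$ are independent. Indeed, if $\alpha>0$ then $|A|>ka$. By (1), no set of at most $k$ vertices of $A\cup I$ then dominates all of $A$, so $P$ can be chosen greedily. The same argument gives $Q$.

Choose such $P$ and $Q$ so that the $k$-set $X=I\cup P\cup Q$ spans as few edges as possible. Suppose it spans an edge $uv$, necessarily with $u\in P$ and $v\in Q$. Each vertex of $X$ dominates at most $m$ vertices, and $u$ is dominated at least twice. Since $|V|=km$, some vertex $w$ is not dominated by $X$. If $w\in A$, replace $u$ by $w$. Otherwise $w\in B$, and we replace $v$ by $w$. This gives a valid choice with fewer edges, a contradiction. So $X$ is independent.

**Step 3: apply induction.** By (1) and (2), the graph induced on $A\setminus P$ has $ka$ vertices and degrees less than $a$. Likewise, the graph induced on $B\setminus Q$ has $kb$ vertices and degrees less than $b$. Since $a,b<m$, both can be partitioned into independent $k$-sets. Together with $X$, these sets partition $V$. ∎

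### Two remarks

**Any number of vertices.** The usual form of the Hajnal–Szemerédi theorem says that a graph with all degrees less than $m$ has a proper $m$-colouring whose class sizes differ by at most one. The standard reduction applies. Add a disjoint clique on fewer than $m$ vertices to make the order divisible by $m$, apply Theorem 2, and delete the clique.

**Polynomial time.** The paper [8] quotes [6] to compute each guaranteed round efficiently. Our proof also gives this, because it uses only local optimality. Start from $(b,B)=(0,\emptyset)$ and repeatedly make the first applicable move:

1. Delete from $B$ a vertex with $d_B(v)\ge b$.
2. Add to $B$ an outside vertex with $d_B(v)<b$.
3. If $|B|<kb$, pass to $(b-1,B)$.
4. Choose $I$ greedily as in Step 1. If $|B\cup I|>k(b+1)$, pass to $(b+1,B\cup I)$.

Each move either increases the integer $\Phi\in[0,mn]$, or preserves it and shrinks $B$. So after polynomially many moves none applies, and then (1) and (2) hold. Step 2 needs at most $\binom k2$ replacements. There are $m$ calls on nonempty graphs, since each outputs one group. The running time is therefore polynomial in $n$, uniformly in $k$.

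## 3. Tightness: proof of Theorem 1(b)

For $k=2$, take two copies of $\mathbb Z_m$ with $m$ odd. In round $s\in\mathbb Z_m$, pair each $x$ in the first copy with $x+s$ in the second. After these $m=n/2$ rounds, only pairs within a copy remain. Each copy has odd size, so there is no further round.

Now let $k\ge3$. As in [8], we arrange that some $m+1$ players have all met one another. This requires only one infinite family of resolvable designs, and a direct finite-field construction supplies one.

Put $\ell=\binom k2\ge k$. Let $q$ be a prime power with

$$q\equiv1\pmod{2\ell},\qquad q>k(2\ell)^{2k+2}.$$

There are infinitely many such $q$ among the powers of any prime not dividing $2\ell$. Let $H$ be the subgroup of index $\ell$ in $\mathbb F_q^*$. Its order is even, so $-1\in H$. Below, "coset" means a coset of $H$ in $\mathbb F_q^*$.

The next lemma and its second-moment method are due to Wilson [9].

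**Lemma 3.** *For any cosets $C_{ij}$ $(0\le i<j\le k)$, there are $x_0,\dots,x_k\in\mathbb F_q$ with $x_j-x_i\in C_{ij}$ for all $i<j$.*

*Proof.* Fix a nonempty $Y\subseteq\mathbb F_q$. For $x\in\mathbb F_q$ and a coset $C$, put $f(x,C)=|Y\cap(x+C)|$. For distinct $y,y'$, the equation $y-x=h(y'-x)$ has one solution $x$ for each $h\in H\setminus\{1\}$, and none for $h=1$. Summing over all $q\ell$ pairs $(x,C)$ therefore gives

$$\sum f=(q-1)|Y|,\qquad \sum f(f-1)=(|H|-1)|Y|(|Y|-1).$$

Since $|H|=(q-1)/\ell$, it follows that

$$\sum\Bigl(f-\frac{|Y|}{\ell}\Bigr)^2\le(q-1)|Y|+\Bigl(\frac1\ell-1\Bigr)|Y|^2\le q|Y|.$$

Call $x$ *bad for $Y$* if $f(x,C)<|Y|/(2\ell)$ for some $C$. By the last inequality, at most $4\ell^2q/|Y|$ elements are bad for $Y$.

Start with $Y_0=\dots=Y_k=\mathbb F_q$. For $i=0,\dots,k$ in turn, choose $x_i\in Y_i$ that is bad for no $Y_j$ with $j>i$, and replace each such $Y_j$ by $Y_j\cap(x_i+C_{ij})$. Every set keeps at least $q/(2\ell)^k$ elements. So each step excludes at most $k(2\ell)^{k+2}<q/(2\ell)^k$ elements, and a choice is always available. ∎

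The next construction is that of Ray-Chaudhuri and Wilson [7].

**Lemma 4.** *There is a tournament on $kq$ players in which every two players meet.*

*Proof.* Apply Lemma 3 and translate so that $x_0=0$. With suitable $C_{ij}$, we obtain a set $D=\{x_1,\dots,x_k\}$ whose elements lie in distinct cosets, and whose $\ell$ differences $x_j-x_i$ $(1\le i<j\le k)$ represent every coset once.

Let $S$ contain one element of each pair $\{h,-h\}\subseteq H$. The sets $sD$ $(s\in S)$ are pairwise disjoint. Call their union $U$. Moreover,

$$\text{every nonzero element is uniquely of the form }s(d-d'),\quad s\in S,\ d,d'\in D.\tag{3}$$

The players are $\{1,\dots,k\}\times\mathbb F_q$, viewed as $k$ rows. Put $L(u,t)=\{(i,t+x_iu):1\le i\le k\}$. Use the following rounds.

- For each $u\in U$, take the groups $L(u,t)$ with $t\in\mathbb F_q$.
- For each $t\in\mathbb F_q$, take the groups $L(u,t)$ with $u\in\mathbb F_q\setminus U$, together with the groups $\{i\}\times(t+x_isD)$ for $1\le i\le k$ and $s\in S$.

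Each round partitions every row, because $t+x_iu$ is a bijective function of $t$ and also of $u$. Two players in different rows lie in exactly one $L(u,t)$, since the $x_i$ are distinct, and each $L(u,t)$ is used once. Two players in row $i$ meet exactly once, by (3) applied to their difference divided by $x_i$. ∎

**Completing the proof.** Put $m=kq-1$. The tournament of Lemma 4 has $m+1$ players and $r=m/(k-1)\ge q$ rounds. Let $N=m-q=(k-1)q-1$, and note that

$$r\le(k-2)r=m-r\le N.$$

Add $kN$ new players $\{1,\dots,k\}\times\mathbb Z_N$ and schedule them by shifting, as in [8]. In round $s=0,\dots,r-1$, their groups are

$$\{(i,x+is):1\le i\le k\},\qquad x\in\mathbb Z_N.$$

If two new players met in rounds $s<s'$, then $N$ would divide $d(s'-s)$ for some $1\le d\le k-1$. For $d\le k-2$ this is impossible, because $0<d(s'-s)<(k-2)r\le N$. For $d=k-1$ it is impossible, because $k-1$ is coprime to $N$ and $0<s'-s<N$.

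We now have a tournament on $n=kq+kN=km$ players with $r=n/(k(k-1))$ rounds. The original $m+1$ players have all met one another, and a further round would have only $m$ groups. So the tournament cannot be extended. ∎

## References

1. E. A. Cousins and W. D. Wallis, Maximal sets of one-factors, in *Combinatorial Mathematics III*, Lecture Notes in Math. 452, Springer, 1975, 90–94.
2. L. DeBiasio, A shortcut to the Hajnal–Szemerédi theorem, arXiv:2612.15724 (2026).
3. O. Favaron, On a conjecture of Fink and Jacobson concerning $k$-domination and $k$-dependence, *J. Combin. Theory Ser. B* 39 (1985), 101–102.
4. A. Hajnal and E. Szemerédi, Proof of a conjecture of P. Erdős, in *Combinatorial Theory and its Applications II*, North-Holland, 1970, 601–623.
5. H. A. Kierstead and A. V. Kostochka, A short proof of the Hajnal–Szemerédi theorem on equitable colouring, *Combin. Probab. Comput.* 17 (2008), 265–270.
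6. H. A. Kierstead, A. V. Kostochka, M. Mydlarz and E. Szemerédi, A fast algorithm for equitable coloring, *Combinatorica* 30 (2010), 217–224.
7. D. K. Ray-Chaudhuri and R. M. Wilson, The existence of resolvable block designs, in *A Survey of Combinatorial Theory*, North-Holland, 1973, 361–375.
8. D. Schmand, M. Schröder and L. Vargas Koch, A greedy algorithm for the social golfer and the Oberwolfach problem, *European J. Oper. Res.* 300 (2022), 310–319; first posted on arXiv in July 2020.
9. R. M. Wilson, Cyclotomy and difference families in elementary abelian groups, *J. Number Theory* 4 (1972), 17–47.
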